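\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mlab}{\mathcal{M}^{\mathrm{lab}}_{\Gamma}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\pit}{\widetilde{\pi}}
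\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ter}{Ter}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}

\title[Stratifying moduli of singular curves]{A short proof of the
stratification of moduli of arbitrarily singular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bozlee, Guevara and Smyth stratified the stack of equinormalized curves by
generalized dual graphs, and showed that each stratum is a bundle of moduli
schemes of subalgebras over a moduli stack of smooth curves. We give a short,
self-contained proof of their theorems. We construct singular curves as finite
covers of the line, cut out the strata using the rank of a module of
differentials, and control the gluing of branches by one step of Newton's
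method. The proof needs no pushouts, no invariant theory, and no analysis of
orbits or their closures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stack $\overline{\MM}_{g,n}$ of stable curves is a union of locally closed
pieces indexed by dual graphs, and each piece is a finite quotient of a product
of moduli stacks of smooth pointed curves. Bozlee, Guevara and Smyth \cite{BGS}
found an analogue of this picture for reduced curves with any singularities
whatever. Our aim is to give a simpler proof of their results.

These results concern families that come with a simultaneous normalization. By a
\textbf{smooth curve} $\pit:\Ct\to S$ we mean a smooth proper algebraic space
over a scheme $S$ whose fibers are nonempty and of pure dimension one. The
fibers may be disconnected.

\begin{definition}
A \textbf{crimping} of $\Ct$ is an affine $S$-morphism $\nu:\Ct\to C$ such that
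\begin{enumerate}[(i)]
\item $\pi:C\to S$ is a flat, proper, finitely presented algebraic space whose
geometric fibers are reduced of pure dimension one;
\item $\OO_C\to\nu_*\OO_{\Ct}$ is injective, its cokernel $\Delta$ has support
finite over $S$, and $\pi_*\Delta$ is a vector bundle.
\end{enumerate}
The stack $\EE_{g,n}$ of \textbf{equinormalized curves} classifies smooth curves
$\Ct$ with $n$ arbitrary sections $p_1,\dots,p_n$ and a crimping for which the
geometric fibers of $C$ are connected of arithmetic genus $g$.
\end{definition}

Since $\Delta$ is flat over $S$, crimpings are stable under base change. On
geometric fibers $\nu$ is the normalization. The role of the dual graph is
played by the \emph{combinatorial type}, a decorated bipartite graph recording
which branches of which singularities lie on which components
(Definition~\ref{def:type}). We number the four main theorems as in \cite{BGS}.

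\begin{mainthm}[see Theorem \ref{thm:strata}]
The families of a given combinatorial type $\Gamma$ form an algebraic stack
$\EE_\Gamma$ over $\QQ$.
\end{mainthm}

\begin{mainthm}[see Theorem \ref{thm:strata}]
A family $S\to\EE_{g,n}$ over a $\QQ$-scheme partitions $S$ into locally closed
subschemes $S_\Gamma=S\times_{\EE_{g,n}}\EE_\Gamma$, compatibly with base change.
\end{mainthm}

There is also a coarser stratification, which exists over $\ZZ$. Let
$\MM^\delta_{g,n}$ be the algebraic stack of smooth curves with $n$ arbitrary
sections and $\chi(\OO_{\Ct})=1-g+\delta$ on every fiber.

\begin{mainthm}[see Theorems \ref{thm:coarse} and \ref{thm:strata}]
The families of total delta invariant $\delta$ and total conductance $c$ form an
algebraic stack $\EE^{\delta,c}_{g,n}$. Its forgetful morphism to
$\MM^\delta_{g,n}$ is separated and representable, and is representable by
schemes \'etale locally on the base. A family $S\to\EE_{g,n}$ partitions $S$ into
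locally closed subschemes $S^{\delta,c}=S\times_{\EE_{g,n}}\EE^{\delta,c}_{g,n}$,
compatibly with base change. Over $\QQ$, the $S_\Gamma$ refine this partition.
\end{mainthm}

The introduction of \cite{BGS} says ``representable by schemes'' without
qualification, whereas the theorem in \cite[Section 5]{BGS} says
``representable.'' Remark~\ref{rem:schemes} shows that the qualification is
necessary.

The last theorem describes the strata. Attached to $\Gamma$ are a quotient
$\MM_\Gamma$ of a product of moduli stacks of smooth pointed curves by
$\Aut(\Gamma)$, and a locally closed subscheme $T_\Gamma$ of a Grassmannian which
classifies certain subalgebras of $\prod_b\QQ[t]/(t^{c_b})$.

\begin{mainthm}[see Theorem \ref{thm:bundle}]
The natural morphism $\EE_\Gamma\to\MM_\Gamma$ is an \'etale locally trivial
bundle with fiber $T_\Gamma$.
\end{mainthm}

\subsection{Strategy}

We keep the starting point of \cite{BGS}: a crimping of fixed conductance amounts
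to a divisor $Z\subseteq\Ct$ and a subalgebra of $\OO_Z$. We replace the four
longest parts of the argument.

\smallskip
In Section~\ref{sec:algebras} we show that the way in which a subalgebra glues
branches is locally constant. In \cite[Sections 3 and 8]{BGS} this comes from
decomposing the moduli of subalgebras into products, up to nilpotents, and then
descending the decomposition. We observe instead that the locus where a
subalgebra contains a given idempotent has an ideal $I$ with $I=I^2$.

\smallskip
In Section~\ref{sec:crimping} we build the singular curve. In
\cite[Section 4]{BGS} it is a pushout, whose separatedness, properness, flatness
and finite presentation are checked in turn. We write down a local basis for its
structure sheaf over $\PP^1$, which gives existence and all four properties at
once. The coarse strata follow in Section~\ref{sec:conductance}.

\smallskip
In Section~\ref{sec:divisors} we fix the multiplicities of $Z$. In
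\cite[Section 6]{BGS} this is done with images of diagonals in a symmetric power,
which are analyzed by invariant theory. We show that the condition is just that
$\Omega_{Z/S}$ be locally free over $S$.

\smallskip
In Sections~\ref{sec:types} and~\ref{sec:strata} we assemble the strata. In
\cite[Section 8]{BGS} they are built on a cover where the branches are ordered.
To descend them, one computes stabilizers, separates the closures of translates,
and compares quotient stacks. Our rank condition lets us cut out $\EE_\Gamma$
before choosing any order, so these steps disappear.

\subsection{Relation to other work}

The four theorems and the objects in them are due to \cite{BGS}, and we know of
no other proof of the stratification. We also take from that paper the equations
for moduli of subalgebras, the rank condition on the conductor, the description
by pairs in Proposition~\ref{prop:pairs}, and the idea of labeling branches. None
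of its results is assumed. Our strata and fibers have the same scheme structures
as the original ones; see Remarks~\ref{rem:samefiber} and~\ref{rem:samestrata}.

Moduli schemes of subalgebras, or territories, originate with Ishii \cite{Ishii}.
Bozlee \cite{Boz1,Boz2} has used them to prove connectedness theorems for the
stack of reduced curves. Recovering a curve from its normalization is classical
\cite[Chapter IV]{Serre}, and the general theory of pinching is Ferrand's
\cite{Ferrand}. Dai, Halpern-Leistner, Sun, Tang and Veliz \cite{DHSTV}, whose
word ``crimping'' we borrow, recently represented the functor of all crimpings,
in any dimension, by verifying Artin's criteria. We do not need their theorem.

Our tools have familiar sources. The closest precedent for
Section~\ref{sec:crimping} is Deopurkar's treatment of crimps of a given branched
cover as subalgebras of its structure sheaf \cite[Section 7]{Deo}; for us the
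cover is an auxiliary choice. The polynomial in Lemma~\ref{lem:idempotent} is the
usual one for lifting idempotents. Lemma~\ref{lem:omega} is a version in families
of detecting multiple roots by $\gcd(h,h')$. Labeling by a fixed graph is the
standard way to present the strata of $\overline{\MM}_{g,n}$
\cite[Chapter XII]{ACG}.

\subsection{Conventions}

A \textbf{divisor of degree $c$} on a smooth curve is a closed subspace that is
finite locally free of rank $c$ over the base. Equivalently, it is a relative
effective Cartier divisor of degree $c$. Besides textbook tools (\'etale descent,
cohomology and base change, flatness by fibers), we use three general facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:rank} For a quasicoherent $\OO_S$-module $\sN$ of finite type and
$r\ge0$, there is a locally closed subscheme of $S$ through which $T\to S$
factors exactly when $\sN_T$ is locally free of rank $r$
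\cite[Tag 05P8]{Stacks}.
\item\label{F:finite} A proper quasi-finite morphism of algebraic spaces is
finite \cite[Tag 0A4X]{Stacks}.
\item\label{F:curves} Smooth curves form an algebraic stack, and \'etale locally
on the base each is a disjoint union of curves with geometrically connected
fibers of constant genus \cite[Moduli of Curves]{Stacks}. If $\Ct\to S$ is
projective, its divisors of degree $c$ are classified by a separated $S$-scheme
$\Hilb^c_{\Ct/S}$ \cite{FGA}.
\end{enumerate}

\section{Subalgebras and their gluing data}\label{sec:algebras}

In this section we construct the fibers of the bundles in Theorem IV. Let $\sA$
be a commutative $\OO_S$-algebra that is locally free of rank $c$.

\begin{definition}
A subalgebra $\sB\subseteq\sA$ has \textbf{corank $\delta$} if $\sA/\sB$ is
locally free of rank $\delta$. It is then called \textbf{faithful} if the
multiplication map $\sB\to\End_{\OO_S}(\sA/\sB)$ is injective on every fiber, or
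equivalently is the inclusion of a subbundle.
\end{definition}

In the Grassmannian of subbundles $\sB\subseteq\sA$ of corank $\delta$, the
subalgebras form the zero scheme of the unit map $\OO\to\sA/\sB$ and the product
map $\sB\otimes\sB\to\sA/\sB$. The faithful ones form an open subscheme of this
zero scheme, the \textbf{territory} $\Ter^{\delta,c}_{\sA}$. Its formation
commutes with base change.

\begin{lemma}\label{lem:idempotent}
Let $\sB\subseteq\sA$ be a subalgebra of corank $\delta$, and let $e$ be an
idempotent section of $\sA$. The set of $s\in S$ with $e(s)\in\sB\otimes k(s)$ is
open and closed, and over this set $e$ is a section of $\sB$.
\end{lemma}

\begin{proof}
We may assume that $S$ is affine and $\sA/\sB$ is free. Let $I$ be the ideal
generated by the coordinates of $e$ in $\sA/\sB$. It is the smallest ideal with
$e\in\sB+I\sA$, and the set in question is $V(I)$. Choose $y\in\sB$ with
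$y\equiv e \bmod I\sA$. The polynomial $3X^2-2X^3$ fixes $e$, and its derivative
$6X(1-X)$ vanishes at $e$. Hence
\[
 3y^2-2y^3\equiv e \pmod{I^2\sA}.
\]
The left side lies in $\sB$, so $I=I^2$. By Nakayama's lemma, $I$ vanishes on a
neighborhood of $V(I)$.
\end{proof}

Now let $\vec c=(c_b)_{b\in B}$ be a finite family of positive integers with sum
$c$, and put
\[
 A_{\vec c}=\prod_{b\in B}\ZZ[t]/(t^{c_b}).
\]
For a field $k$, the idempotents of $\sA=A_{\vec c}\otimes k$ are the indicator
functions $e_P$ of subsets $P\subseteq B$. A subalgebra $\sB\subseteq\sA$ is
Artinian, so it is a product of local rings $e_P\sB$. Here $P$ runs over a
partition $\mathcal P$ of $B$, whose parts are the minimal nonempty sets with
$e_P\in\sB$.

\begin{definition}
The \textbf{gluing datum} of $\sB$ is the partition $\mathcal P$ together with
the integers $g_P=\dim_k e_P(\sA/\sB)-\#P+1$ for $P\in\mathcal P$.
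\end{definition}

\begin{corollary}\label{cor:gluing}
The gluing datum is locally constant on $\Ter^{\delta,c}_{A_{\vec c}}$. Thus each
gluing datum determines an open and closed subscheme
$\Ter^{\mathrm{gl}}(\mathcal P,(g_P),\vec c)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:idempotent} to each $e_P$. It shows that $\mathcal P$ is
locally constant and that $e_P\in\sB$ for $P\in\mathcal P$. Then $e_P(\sA/\sB)$
is a summand of a vector bundle, so its rank is locally constant.
\end{proof}

\begin{remark}\label{rem:samefiber}
A subalgebra of $e_P(A_{\vec c}\otimes k)$ is local exactly when it lies in the
algebra of tuples with equal constant terms, and $g_P$ is its codimension there.
So $\Ter^{\mathrm{gl}}$ has the same points as the scheme of that name in
\cite[Section 3]{BGS}. Both are open in $\Ter^{\delta,c}_{A_{\vec c}}$, so they
are equal.
\end{remark}

\section{Crimping a curve along a divisor}\label{sec:crimping}

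In this section we pass from subalgebras to curves. Fix a smooth curve $\Ct\to S$
and a divisor $Z\subseteq\Ct$ with ideal sheaf $\sI$, and put $\sA=\pit_*\OO_Z$.

\begin{lemma}\label{lem:cover}
\'Etale locally on $S$, there is a finite locally free morphism
$f:\Ct\to\PP^1_S$ such that $Z$ is a closed subscheme of $f^{-1}(0)$.
\end{lemma}

\begin{proof}
Work \'etale locally near a geometric point $s$. Decompose $\Ct$ as in
\ref{F:curves}, choose a section of each piece that avoids $Z$, and let $H$ be
the sum of these sections. Choose $N\geq1$ so that $L=\OO(NH-Z)$ satisfies
$H^1(\Ct_s,L(-H))=0$. After shrinking $S$ to an affine scheme, $L|_H$ is trivial
and, by cohomology and base change, $H^1(\Ct,L(-H))=0$. A generator of $L|_H$
therefore lifts to a section $f$ of $L\subseteq\OO(NH)$. The sections $f$ and $1$
generate $\OO(NH)$, so they define a morphism $f:\Ct\to\PP^1_S$ with
$f^{-1}(\infty)=NH$ and $Z\subseteq f^{-1}(0)$. It is nonconstant on each
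component of each geometric fiber. Hence it is finite by \ref{F:finite}, and flat
because it is flat on fibers.
\end{proof}

\begin{proposition}\label{prop:crimp}
There is at most one isomorphism under $\Ct$ between two crimpings. The rule
$\sB=\pi_*(\OO_C/\nu_*\sI)$ gives a bijection, compatible with base change,
between
\begin{enumerate}[(a)]
\item isomorphism classes of crimpings with $\nu_*\sI\subseteq\OO_C$ and
$\pi_*\Delta$ of rank $\delta$, and
\item subalgebras $\sB\subseteq\sA$ of corank $\delta$.
\end{enumerate}
Under this bijection $\pi_*\Delta=\sA/\sB$.
\end{proposition}

\begin{proof}
A crimping is affine and proper, hence finite. It is schematically dominant,
hence surjective, and its target is separated. This gives the uniqueness of
isomorphisms. By descent the rest of the statement is then \'etale local on $S$,
so we may choose $f$ as in Lemma~\ref{lem:cover}. Let $z$ be the coordinate on
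$\PP^1_S$ and $i$ the section $z=0$. Then $\sF=f_*\OO_{\Ct}$ is a vector bundle,
and $\sF/f_*\sI=i_*\sA$.

Given $\sB$, let $\sG\subseteq\sF$ be the preimage of $i_*\sB$. It is a
subalgebra, equal to $\sF$ away from $z=0$. Near a point of $z=0$, choose a basis
$u_1,\dots,u_\ell$ of $\sF$ such that $u_1,\dots,u_\delta$ map to a basis of
$\sA/\sB$ and the others map to zero. Then
\[
 zu_1,\ \dots,\ zu_\delta,\ u_{\delta+1},\ \dots,\ u_\ell
\]
is a basis of $\sG$. So $\sG$ is a vector bundle whose formation commutes with
base change in $S$. The scheme $C=\Spec_{\PP^1_S}\sG$ is finite locally free over
$\PP^1_S$. It is therefore flat, proper and finitely presented over $S$, with
fibers of pure dimension one. Its geometric fibers are reduced because
$\sG_s\subseteq\sF_s$. As $\sF/\sG=i_*(\sA/\sB)$, the map $\Ct\to C$ is a
crimping as in (a), and it gives back $\sB$.

Conversely, let $\nu$ be as in (a). We claim that $f$ factors through $C$. The
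ideal $\nu_*\sI$ cuts out a subspace $W\subseteq C$ with preimage $Z$, and $\nu$
is an isomorphism over $C\setminus W$. So $f$ descends to $C\setminus W$. The
closed set $C_\infty=\nu(f^{-1}(\infty))$ misses $W$, and on $C\setminus C_\infty$
the function $f$ is a section of $\nu_*\sI\subseteq\OO_C$. These two descents
glue to $\bar f:C\to\PP^1_S$. Since $\nu$ is surjective, $\bar f$ is
quasi-finite, hence finite by \ref{F:finite}. Thus $C$ is the spectrum of
$\bar f_*\OO_C$, a subalgebra of $\sF$ containing $f_*\sI$. This subalgebra is
the preimage of $i_*\sB$, where $\sB=\pi_*(\OO_C/\nu_*\sI)$ and
$\sA/\sB=\pi_*\Delta$. So $\nu$ is the crimping constructed from $\sB$.
\end{proof}

\section{Crimpings of fixed conductance}\label{sec:conductance}

We now let the crimping choose the divisor. The \textbf{conductor} of $\nu$ is the
ideal $\Ann_{\OO_C}(\Delta)$. It is also an ideal of $\nu_*\OO_{\Ct}$, so it cuts
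out subspaces $W\subseteq C$ and $Z=\nu^{-1}(W)\subseteq\Ct$, both finite over
$S$. There are exact sequences
\begin{gather}
 0\to\pi_*\OO_W\to\pit_*\OO_Z\to\pi_*\Delta\to0,\label{eq:one}\\
 0\to\pi_*\OO_W\to\End_{\OO_S}(\pi_*\Delta)\to\sN\to0,\label{eq:two}
\end{gather}
the second of which defines $\sN$. After a base change $T\to S$, the new
conductor subspace $W'\subseteq C_T$ is closed in $W_T$. So the functions on $W'$
and on $W_T$ have the same image in $\End(\pi_*\Delta_T)$, and $\sN$ commutes
with base change.

\begin{definition}[{\cite[Section 5]{BGS}}]
A crimping has \textbf{invariants $(\delta,c)$} if $\pi_*\Delta$ has rank
$\delta$ and $\sN$ is locally free of rank $\delta^2-(c-\delta)$. We call $\delta$
the total delta invariant and $c$ the total conductance. These conditions define
the substack $\EE^{\delta,c}_{g,n}\subseteq\EE_{g,n}$.
\end{definition}

\begin{proposition}\label{prop:pairs}
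Crimpings of $\Ct$ with invariants $(\delta,c)$ correspond bijectively, up to
unique isomorphism and compatibly with base change, to pairs $(Z,\sB)$ consisting
of a divisor $Z$ of degree $c$ and a faithful subalgebra
$\sB\subseteq\pit_*\OO_Z$ of corank $\delta$. The pair of a crimping is given by
its conductor subspaces $Z$ and $W=\Spec\sB$.
\end{proposition}

\begin{proof}
Given $(Z,\sB)$, form the crimping of Proposition~\ref{prop:crimp}, which
commutes with base change. Its conductor contains $\nu_*\sI$, and the quotient is
the kernel of $\sB\to\End(\sA/\sB)$. By faithfulness, this kernel is zero and the
cokernel $\sN$ is locally free of rank $\delta^2-(c-\delta)$. So the crimping has
invariants $(\delta,c)$, and its conductor recovers $(Z,\sB)$.

Conversely, if $\nu$ has invariants $(\delta,c)$, then \eqref{eq:two} makes
$\sB=\pi_*\OO_W$ a subbundle of $\End(\pi_*\Delta)$ of rank $c-\delta$. By
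\eqref{eq:one}, $Z$ is a divisor of degree $c$, and $\sB$ is a faithful
subalgebra of corank $\delta$. By Proposition~\ref{prop:crimp}, $\nu$ is the
crimping of this pair.
\end{proof}

\begin{theorem}\label{thm:coarse}
The $\EE^{\delta,c}_{g,n}$ are locally closed substacks that partition
$\EE_{g,n}$. For any $S\to\MM^\delta_{g,n}$, the fiber product
$\EE^{\delta,c}_{g,n}\times_{\MM^\delta_{g,n}}S$ is a separated algebraic space
over $S$. It is a scheme if $\Ct\to S$ is projective, and so is a scheme \'etale
locally on $S$. In particular, $\EE^{\delta,c}_{g,n}$ is algebraic.
\end{theorem}

\begin{proof}
The rank of $\pi_*\Delta$ is locally constant, so the first claim is \ref{F:rank}
for $\sN$. Suppose that $\Ct\to S$ is projective. By
Proposition~\ref{prop:pairs}, its crimpings with invariants $(\delta,c)$ are
classified by the separated $S$-scheme $\Ter^{\delta,c}_{\sA}$, where $\sA$ is
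the algebra of the universal divisor over $\Hilb^c_{\Ct/S}$. Each crimped fiber
has $\chi(\OO_C)=\chi(\OO_{\Ct})-\delta=1-g$. The fiber product is therefore the
locus $h^0(\OO_C)=1$, which is open by semicontinuity. Any smooth curve is
\'etale locally projective by Lemma~\ref{lem:cover}, so the general case follows
by descent.
\end{proof}

\begin{remark}\label{rem:schemes}
The fiber product need not be a scheme. There is a smooth curve $\Ct\to S$ of
genus one that is not a scheme (\cite[XIII 3.2]{Raynaud}; see also \cite{Zom}).
For $(g,n,\delta,c)=(2,0,1,2)$ the only possible $\sB$ is $\OO_S$, so the fiber
product is $\Hilb^2_{\Ct/S}$. The map $q\mapsto2q$ makes $\Ct$ finite over this
space, which therefore is not a scheme either.
\end{remark}

\section{Divisors of fixed multiplicities}\label{sec:divisors}

From now on all schemes are over $\QQ$. In this section we recognize the divisors
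whose points do not collide or separate, even infinitesimally.

Let $q$ be a section of a smooth curve and let $r\ge1$. Zariski locally on $S$,
the conormal bundle of $q$ has a generator. Lifting it to a function $t$ on the
divisor $rq$ gives
\begin{equation}\label{eq:jets}
 \OO_{rq}\cong\OO_S[t]/(t^r),\qquad
 \Omega_{rq/S}\cong\OO_S[t]/(t^{r-1}).
\end{equation}

\begin{lemma}\label{lem:omega}
For a divisor $Z\subseteq\Ct$ of degree $c$, the following are equivalent.
\begin{enumerate}[(a)]
\item The $\OO_S$-module $\pit_*\Omega_{Z/S}$ is locally free of rank $c-m$.
\item \'Etale locally on $S$, we have $Z=c_1q_1+\dots+c_mq_m$ for disjoint
sections $q_j$ and positive integers $c_j$.
\end{enumerate}
When they hold, the divisors $q_1+\dots+q_m$ descend to a divisor $Q\subseteq Z$
that is \'etale over $S$ and commutes with base change.
\end{lemma}

\begin{proof}
By \eqref{eq:jets}, (b) implies (a). Moreover, the ideal of $\sum q_j$ in $\OO_Z$
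is $\Ann(\Ann\Omega_{Z/S})$, so it depends only on $Z$. This proves the last
assertion.

Assume (a). Everything is finitely presented, so it suffices to prove (b) when
$S=\Spec R$ is strictly henselian local. The residue field $k$ is algebraically
closed. The scheme $Z$ is a disjoint union of local schemes $Z'$, each with
closed fiber $\Spec k[t]/(t^r)$ for some $r$. Lift $t$ to $Z'$. By Nakayama's
lemma $1,t,\dots,t^{r-1}$ is a basis of $\OO_{Z'}$, so $\OO_{Z'}=R[t]/(h)$ with
$h$ monic and reducing to $t^r$. After translating $t$, we may assume that
\[
 h=t^r+a_2t^{r-2}+\dots+a_r .
\]
The module $\Omega_{Z'/R}=R[t]/(h,h')$ is free by (a), and its closed fiber has
dimension $r-1$. It is a quotient of $R[t]/(h')$, which is also free of rank
$r-1$. So the two are equal, and $h'$ divides $h$. Then $h'$ divides
\[
 rh-th'=2a_2t^{r-2}+3a_3t^{r-3}+\dots+ra_r .
\]
But $h'$ has degree $r-1$ and invertible leading coefficient. Hence every $a_j$
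vanishes, and $h=t^r$.

If $q$ is the section $t=0$, then $Z'\subseteq rq$, and equality holds because
both have degree $r$. By the rank in (a), there are $m$ pieces $Z'$.
\end{proof}

\section{Combinatorial types and labelings}\label{sec:types}

We recall the graphs of \cite[Section 7]{BGS}, and say what it means to label a
family by one of them.

\begin{definition}\label{def:type}
An $n$-pointed \textbf{combinatorial type} $\Gamma$ is given by
\begin{enumerate}[(i)]
\item finite sets $K\neq\emptyset$, $\Sigma$, $B$, $D$ of components,
singularities, branches and distinguished points;
\item a surjection $\sigma:B\to\Sigma$, a map $\tau:B\sqcup D\to K$, and a map
$\mu:\{1,\dots,n\}\to B\sqcup D$ whose image contains $D$;
\item genera $g_v\ge0$ for $v\in K\sqcup\Sigma$, and conductances $c_b\ge1$ for
$b\in B$.
\end{enumerate}
We require the graph with vertices $K\sqcup\Sigma$ and edges $B$ to be connected.
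Isomorphisms are bijections of the four sets that respect (ii) and (iii). The
numerical invariants of $\Gamma$ are
\[
 \delta=\sum_{x\in\Sigma}g_x+\#B-\#\Sigma,\qquad
 c=\sum_{b\in B}c_b,\qquad
 g=\sum_{v\in K}g_v+\delta-\#K+1 .
\]
\end{definition}

A geometric point of $\EE_{g,n}$ has a type with the same invariants. Here $K$ is
the set of components of $\Ct$, with their genera, and $\Sigma$ is the set of
singular points of $C$, with $g_x=\dim\Delta_x-\#\nu^{-1}(x)+1$. The set $B$ is
$\nu^{-1}(\Sigma)$, the set $D$ consists of the marked points outside $B$, and
$c_b$ is the multiplicity of $b$ in the conductor divisor $Z$. The maps are
$\sigma=\nu$, $\mu(i)=p_i$, and the map $\tau$ sending a point to its component.
The singular points are the points of $W=\Spec\sB$. So the fibers of $\sigma$,
with the numbers $g_x$, are the gluing datum of $\sB$.

For any $\Gamma$, we accordingly call the fibers of $\sigma$, with the numbers
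$g_x$, the \textbf{gluing datum of $\Gamma$}. Let $T_\Gamma$ be the corresponding
scheme $\Ter^{\mathrm{gl}}$ of Corollary~\ref{cor:gluing}, taken over $\QQ$. Put
\[
 \Mlab=\prod_{v\in K}\MM_{g_v,\tau^{-1}(v)},\qquad
 \MM_\Gamma=[\Mlab/\Aut(\Gamma)],
\]
where unstable factors are allowed. An object of $\Mlab$ is a smooth curve
$\Ct=\bigsqcup_{v\in K}\Ct_v$ with disjoint sections $q_y$ of $\Ct_{\tau(y)}$,
one for each $y\in B\sqcup D$. The group $\Aut(\Gamma)$ acts by reindexing.

\begin{definition}\label{def:labeling}
Let $\Gamma$ have invariants $\delta,c,g$. A \textbf{$\Gamma$-labeling} of a
family in $\EE^{\delta,c}_{g,n}$ with pair $(Z,\sB)$ is a choice of $(\Ct_v)$ and
$(q_y)$ making $\Ct$ an object of $\Mlab$, such that
\[
 p_i=q_{\mu(i)}\ \text{ for all } i,\qquad Z=\sum_{b\in B}c_bq_b,
\]
and $\sB$ has the gluing datum of $\Gamma$ at every point. The substack
$\EE_\Gamma\subseteq\EE^{\delta,c}_{g,n}$ consists of the families that admit a
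$\Gamma$-labeling \'etale locally on the base.
\end{definition}

The gluing datum here is computed using \eqref{eq:jets}. It does not depend on
the coordinates, since the idempotents $e_P$ do not. Over an algebraically closed
field, a $\Gamma$-labeling is the same as an isomorphism from $\Gamma$ to the
type of the curve.

\section{The strata}\label{sec:strata}

Fix a type $\Gamma$ with invariants $\delta,c,g$. We first show that $\EE_\Gamma$
is locally closed, and then that it is a bundle over $\MM_\Gamma$.

\subsection{Equations for $\EE_\Gamma$}

\begin{theorem}\label{thm:strata}
A family in $\EE^{\delta,c}_{g,n}(S)$ lies in $\EE_\Gamma$ if and only if
\begin{enumerate}[(i)]
\item $\pit_*\Omega_{Z/S}$ is locally free of rank $c-\#B$;
\item $p_i=p_j$ whenever $\mu(i)=\mu(j)$, and $p_i$ factors through the divisor
$Q$ of Lemma~\ref{lem:omega} whenever $\mu(i)\in B$;
\item every geometric fiber has type $\Gamma$.
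\end{enumerate}
The stack $\EE_\Gamma$ is locally closed in $\EE^{\delta,c}_{g,n}$, and hence
algebraic. As $\Gamma$ runs over the isomorphism classes of $n$-pointed types of
genus $g$, the $\EE_\Gamma$ partition $\EE_{g,n}$ into locally closed substacks.
\end{theorem}

\begin{proof}
The conditions are \'etale local on $S$, and a labeled family satisfies them by
Lemma~\ref{lem:omega}. Conversely, assume (i) and (ii), and let $s$ be a
geometric point whose fiber has type $\Gamma$. We extend a labeling of that fiber
to an \'etale neighborhood of $s$.

The components $\Ct_v$ extend by \ref{F:curves}. By Lemma~\ref{lem:omega}, the
points $q_b$ extend to sections with $Z=\sum c_bq_b$. For $d\in D$ put $q_d=p_i$,
where $\mu(i)=d$; by (ii) the choice of $i$ does not matter. If $\mu(i)=b\in B$,
then $p_i$ and $q_b$ are sections of the \'etale scheme $Q$ that agree at $s$, so
they agree near $s$. The sections $q_y$ are disjoint and lie on the prescribed
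components at $s$, hence near $s$. Finally, the gluing datum is constant near $s$
by Corollary~\ref{cor:gluing}. We have obtained a labeling.

This proves that (i)--(iii) suffice. It also proves that (iii) is an open
condition once (i) and (ii) hold. Condition (i) is locally closed by
\ref{F:rank}, and on its locus (ii) is closed. Since $Z$, $\Omega_{Z/S}$ and $Q$
commute with base change, $\EE_\Gamma$ is locally closed in
$\EE^{\delta,c}_{g,n}$. Each geometric point lies in exactly one $\EE_\Gamma$,
that of its type. Theorem~\ref{thm:coarse} now gives the remaining claims.
\end{proof}

\begin{remark}\label{rem:samestrata}
In \cite[Section 8]{BGS}, the stack $\EE_\Gamma$ is defined by (ii), (iii), and
the requirement that $Z$ lie in a stratum $H_{\vec c}$ of $\Hilb^c_{\Ct/S}$. Let
$U$ be the open subspace of divisors with at least $\#B$ geometric points. Then
$H_{\vec c}$ is the scheme-theoretic image in $U$ of the map
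$(q_b)\mapsto\sum c_bq_b$ on tuples of distinct points. Condition (i) defines a
closed subspace of $U$; let $H'$ be its open and closed part where the
multiplicities are $\vec c$. By Lemma~\ref{lem:omega}, the map factors through
$H'$ and has sections \'etale locally on $H'$. So $H'=H_{\vec c}$, and the two
definitions of $\EE_\Gamma$ agree, also over nonreduced bases.
\end{remark}

\subsection{The bundle $\EE_\Gamma\to\MM_\Gamma$}

\begin{theorem}\label{thm:bundle}
There is a morphism $\EE_\Gamma\to\MM_\Gamma$ whose pullback to $\Mlab$ is the
map sending a labeled family to its labeled normalization. For every scheme $S$
over $\MM_\Gamma$, the fiber product $\EE_\Gamma\times_{\MM_\Gamma}S$ is
isomorphic to $T_\Gamma\times S$ \'etale locally on $S$.
\end{theorem}

\begin{proof}
Take a family in $\EE_\Gamma$. Two labelings that agree at a geometric point
agree near it, because the $\Ct_v$ are open and closed in the proper curve $\Ct$,
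the $q_b$ are sections of the \'etale scheme $Q$, and the $q_d$ are markings. On
each geometric fiber, $\Aut(\Gamma)$ permutes the labelings simply transitively.
Since labelings exist \'etale locally, they form an $\Aut(\Gamma)$-torsor over
the base. This torsor maps equivariantly to $\Mlab$, and so defines an object of
$\MM_\Gamma$. We obtain a morphism $\EE_\Gamma\to\MM_\Gamma$ for which
$\EE_\Gamma\times_{\MM_\Gamma}\Mlab$ is the stack of labeled families.

A morphism $S\to\MM_\Gamma$ lifts \'etale locally to $\Mlab$, so suppose that it
is given by $(\Ct,(\Ct_v),(q_y))$. In a labeled family with this normalization,
the markings $p_i=q_{\mu(i)}$ and the divisor $Z=\sum c_bq_b$ are already
determined. By Proposition~\ref{prop:pairs}, it remains only to choose a faithful
subalgebra of $\pit_*\OO_Z$ of corank $\delta$ with the gluing datum of $\Gamma$.
Every such choice gives connected fibers of genus $g$, since $\Gamma$ is
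connected of genus $g$. By \eqref{eq:jets} we have
$\pit_*\OO_Z\cong A_{\vec c}\otimes\OO_S$ Zariski locally on $S$, and then the
functor of these subalgebras is $T_\Gamma\times S$.
\end{proof}

This completes the proofs of Theorems I--IV.

\section{A computation in $\EE^{1,2}_{1,0}$}

We close by applying the rank condition to a node degenerating to a cusp, the
example from the introduction of \cite{BGS}. Over $R=\QQ[a]$, take
$\Ct=\PP^1_R$, $Z=V(t^2-a)$ and $\sB=R$. Then
\[
 \Omega_{Z/R}\cong R[t]/(t^2-a,\,2t)\cong R/(a).
\]
Its rank zero locus $a\neq0$ is the nodal stratum, and its rank one locus, the
reduced point $a=0$, is the cuspidal stratum. For both types $T_\Gamma$ is
$\Spec\QQ$. By Theorem~\ref{thm:bundle}, the corresponding stacks $\EE_\Gamma$
are $[\MM_{0,2}/\mathfrak S_2]$ and $\MM_{0,1}$.

\end{document}
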